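\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pat}[1]{\langle #1\rangle}

\begin{document}

\title{Testing hypergraphs and ordered structures against an unknown vertex distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Goldreich's vertex-distribution-free model, a tester samples vertices from an arbitrary unknown distribution, and the same distribution measures the distance to the property. Gishboliner and Shapira determined the testable properties of graphs in this model. We determine the testable properties of uniform hypergraphs, of relational structures of any finite signature, of their ordered versions, and of arrays of any dimension. In each case a property is testable if and only if it is hereditary and extendable. The main step is an induced removal lemma which holds for every hereditary property and whose constants do not depend on the vertex weights.
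\end{abstract}

\tableofcontents

\section{Introduction}

A removal lemma says that if most small samples of a structure have a certain property, then a small modification of the whole structure has it. Such statements underlie property testing in the dense model of Goldreich, Goldwasser and Ron \cite{GGR}. For uniformly sampled vertices they are known in great generality. Every hereditary property is testable in the case of graphs (Alon--Shapira \cite{AS}), hypergraphs (R\"odl--Schacht \cite{RS}), directed and colored hypergraphs (Austin--Tao \cite{AT}), and ordered graphs and matrices (Alon--Ben-Eliezer--Fischer \cite{ABF}). Towsner \cite{Tow} proved the induced removal lemma for ordered hypergraphs.

Goldreich \cite{Gol} proposed to replace the uniform distribution by an arbitrary one, unknown to the tester, and asked which properties remain testable. The weights may now live on many scales at once. Some vertices appear in almost every sample, while others are never seen and still have to be present in the repaired structure. For graphs the question was answered by Gishboliner and Shapira \cite{GS}, using graph regularity: a property is testable exactly when it is hereditary and each of its members can be extended by a vertex. To our knowledge no such characterization was known for hypergraphs or for ordered structures. We prove the following results.

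\begin{enumerate}
\item {\bf Weighted Removal Lemma:} Suppose that a large sample of a weighted ordered hypergraph has a hereditary property with non-negligible probability. Then the property can be achieved by discarding vertices of small total weight and recoloring tuples of small total weight. The sample size depends only on the property and the error. (Theorem \ref{removal})

\item {\bf Ordered structures:} A property of ordered colored hypergraphs is testable if and only if it is hereditary and its members can be extended by a vertex in any prescribed position. (Theorem \ref{ordered})

\item {\bf Hypergraphs and relational structures:} The characterization of Gishboliner and Shapira holds in every uniformity and every finite signature. On sufficiently large inputs every hereditary property is testable. The latter statement fails for ordered graphs. (Theorem \ref{unordered})

\item {\bf Arrays:} We characterize the properties of matrices and $d$-dimensional arrays which are testable against an unknown product distribution. (Theorem \ref{arrays})
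\end{enumerate}

The proof of the removal lemma has three steps. The heavy vertices are absorbed into the colors of the remaining tuples, which turns the given property into another hereditary property. The light vertices are then blown up to reach the uniform distribution. Finally, the uniform case is handled in an ultraproduct.

\medskip\noindent
{\bf Remark:} The uniform case (Proposition \ref{uniform}) is a form of the ordered removal lemma of \cite{ABF,Tow}, and we do not claim it as new. We give a short proof of the version we need. It uses the separable realizations of Elek and Szegedy \cite{ES} and adapts their hyperpartition sampling so that it respects the order. This proof gives no explicit bounds, but the other two steps are effective.

\section{Preliminaries}

\subsection{Ordered structures, properties and distances}

We fix an integer $k\geq 1$ and write $[m]=\{1,\dots,m\}$. For a set $V$, let $V^{(\leq k)}$ be the family of its nonempty subsets of size at most $k$.

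Let $\Sigma$ be a finite set of colors. A {\bf $\Sigma$-structure} on a finite linearly ordered set $V$ is a map $G:V^{(\leq k)}\to\Sigma$. Isomorphisms preserve the order and the colors. The structure induced on $U\subseteq V$ is denoted by $G[U]$. For a tuple $x=(x_1,\dots,x_q)$, possibly with repetitions, we put $G[x]=G[\{x_1,\dots,x_q\}]$.

A {\bf property} is a class of $\Sigma$-structures closed under isomorphism. By convention it contains the empty structure.

\begin{definition}
A property $\cP$ is {\bf hereditary} if it is closed under induced substructures. It is {\bf extendable} if for every $G\in\cP$ on $V$, and every ordered set $V'$ obtained by inserting one element anywhere into $V$, there is $G'\in\cP$ on $V'$ with $G'[V]=G$.
\end{definition}

A {\bf weighted structure} is a pair $(G,\mu)$, where $\mu$ is a probability distribution on the vertex set of $G$. Zero weights are allowed. A {\bf $q$-sample} is a sequence of $q$ independent vertices with law $\mu$. For two structures on the same ordered set we define
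$$d_\mu(G,H)=\Pr\bigl(G[x]\neq H[x]\bigr),\qquad x \mbox{ a $k$-sample}.$$
Let $\dist_\mu(G,\cP)$ be the minimum of $d_\mu(G,H)$ over all $H\in\cP$ on this ordered set, or $\infty$ if there is no such $H$.

The {\bf acceptance probability} is
$$a_q(G,\mu)=\Pr\bigl(G[x]\in\cP\bigr),\qquad x \mbox{ a $q$-sample}.$$
The property will always be clear from the context. If $\cP$ is hereditary, then splitting the sample into two parts gives
\begin{equation}\label{submult}
a_{q+q'}(G,\mu)\leq a_q(G,\mu)\,a_{q'}(G,\mu).
\end{equation}

\subsection{The Weighted Removal Lemma}

\begin{definition}
An {\bf $\e$-repair} of $(G,\mu)$ is a structure $H\in\cP$ on a subset $U$ of the vertices of $G$, with the induced order, such that a $k$-sample $x$ satisfies
\begin{equation}\label{success}
x\in U^k\quad\mbox{and}\quad H[x]=G[x]
\end{equation}
with probability at least $1-\e$. The repair is {\bf faithful} if $H(\{v\})=G(\{v\})$ for every $v\in U$.
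\end{definition}

\begin{lemma}\label{faithful}
Let $\cP$ be hereditary and suppose that $(G,\mu)$ has an $\e$-repair. Then it has a faithful $\e$-repair. If $\cP$ is also extendable, then $\dist_\mu(G,\cP)\leq\e$.
\end{lemma}

\begin{proof}
A vertex whose color was changed lies in no tuple satisfying (\ref{success}), so all such vertices can be deleted from $U$ at no cost. If $\cP$ is extendable, insert the vertices outside $U$ one at a time, staying in $\cP$. The result agrees with $G$ on every tuple satisfying (\ref{success}).
\end{proof}

\begin{theorem}[Weighted Removal Lemma]\label{removal}
For every hereditary property $\cP$ and every $\e>0$ there is $q=q(\cP,\e)$ such that every weighted structure with $a_q(G,\mu)\geq\e$ has a faithful $\e$-repair.
\end{theorem}

We will derive it from the following statement, which is proved in Section \ref{secuniform}.

\begin{proposition}[Uniform Repair Lemma]\label{uniform}
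For every hereditary property $\cP$ and every $\e>0$ there is $m$ with the following property. If $G$ has at least $m$ vertices, $\mu$ is uniform and $a_m(G,\mu)\geq 1-1/m$, then $(G,\mu)$ has an $\e$-repair.
\end{proposition}

\subsection{Testing against an unknown distribution}

A {\bf tester} receives a $q$-sample $x$ together with $G[x]$, and then accepts or rejects, possibly using further randomness. It has no other information about $\mu$ or about the vertex set. A property is {\bf testable} if for every $\e>0$ there is a tester which, for all weighted structures,
\begin{itemize}
\item accepts with probability at least $2/3$ if $G\in\cP$, and
\item rejects with probability at least $2/3$ if $\dist_\mu(G,\cP)>\e$.
\end{itemize}
In particular $q$ depends only on $\cP$ and $\e$. The {\bf canonical tester} accepts if and only if $G[x]\in\cP$. For a hereditary property it never rejects a member.

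\begin{theorem}[Ordered structures]\label{ordered}
A property of $\Sigma$-structures with at least one nonempty member is testable if and only if it is hereditary and extendable. In this case it is testable by canonical testers.
\end{theorem}

The definitions of $d_\mu$, of heredity and of testability make sense without an order. We use them for $k$-uniform hypergraphs and for structures in a finite relational signature with arities at most $k$. For hypergraphs,
$$d_\mu(G,H)=k!\sum_{e\in E(G)\triangle E(H)}\ \prod_{v\in e}\mu(v),$$
which for $k=2$ is the distance of \cite{Gol,GS} up to normalization. An unordered property is {\bf extendable} if each member is an induced substructure of a member with one more vertex.

\begin{theorem}[Hypergraphs and relational structures]\label{unordered}
Let $\cP$ be a property of $k$-uniform hypergraphs, or of structures in a finite relational signature, with at least one nonempty member.
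\begin{enumerate}
\item $\cP$ is testable if and only if it is hereditary and extendable. In this case it is testable by canonical testers.
\item If $\cP$ is hereditary, then for every $\e>0$ there are $M$ and a tester which meets the two requirements above on all inputs with at least $M$ vertices. On these inputs it never rejects a member of $\cP$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Example.} Let $\cP$ consist of the ordered graphs in which every edge joins two consecutive vertices. This property is hereditary. Take an ordered graph on $n\geq3$ vertices with a single edge $uv$, and put $\mu(u)=\mu(v)=1/2$. If $u$ and $v$ are consecutive, the graph is in $\cP$. Otherwise its distance from $\cP$ is $1/2$. The samples have the same law in the two cases. So the second part of Theorem \ref{unordered} fails for ordered graphs, even if the tester is told $n$. The example also shows that Theorem \ref{removal} must be allowed to discard vertices.

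\medskip

A {\bf $d$-dimensional array} over a finite alphabet $\Gamma$ is a map $A:V_1\times\dots\times V_d\to\Gamma$, where the $V_i$ are nonempty finite ordered sets. Arrays are considered up to order preserving bijections of the $V_i$. The input carries unknown distributions $\mu_i$ on $V_i$. The distance of two arrays is the $\mu_1\times\dots\times\mu_d$-measure of the set where they differ. A tester receives a $q$-sample from each $\mu_i$, together with the subarray that these samples span.

\begin{theorem}[Arrays]\label{arrays}
A nonempty class $\cP$ of $d$-dimensional arrays is testable if and only if both of the following hold.
\begin{enumerate}
\item $\cP$ is closed under taking subarrays.
\item Whenever a new element is inserted anywhere into one of the index sets of a member of $\cP$, the new entries can be filled in so that the result is in $\cP$.
\end{enumerate}
\end{theorem}

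\subsection{Ultraproducts and separable realizations}\label{secultra}

Let $X_1,X_2,\dots$ be finite sets of strictly increasing sizes, let $\omega$ be a nonprincipal ultrafilter, and let $\bX$ be the ultraproduct. Each power $\bX^m$ carries the Loeb measure. The ultraproduct of sets $A_n\subseteq X_n^m$ has measure $\lim_\omega|A_n|/|X_n|^m$, and every measurable set differs from such a set by a null set. Hence every measurable function with finitely many values agrees almost everywhere with an ultraproduct of functions. Projections and permutations of the coordinates preserve the measure. See \cite{ES} for these facts.

We write $\lambda$ for Lebesgue measure on any finite dimensional cube. The next statement combines the Euclidean correspondence theorem and the lifting lemma of \cite[Section 3.1]{ES}.

\begin{theorem}[Elek--Szegedy]\label{realization}
For every countable family of measurable subsets of $\bX^k$ there are symmetric measurable functions $u_r:\bX^r\to[0,1]$, $1\leq r\leq k$, with the following properties.
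\begin{enumerate}
\item For every $m\geq k$, the map
$$u^m:\bX^m\to[0,1]^{[m]^{(\leq k)}},\qquad u^m(x)_A=u_{|A|}\bigl((x_i)_{i\in A}\bigr),$$
is measure preserving.
\item Every set in the family agrees, up to a null set, with the preimage of a Borel set under $u^k$.
\end{enumerate}
\end{theorem}

\section{The proof of the Weighted Removal Lemma}

\subsection{Light vertices}

We first treat distributions with no heavy vertex. Blowing up the vertices and then choosing random representatives is a standard device; see \cite[Lemma 2.3]{Cos} for the case of triangles.

\begin{lemma}\label{light}
For every hereditary property $\cP$ and every $\e>0$ there are $m$ and $\delta,\sigma>0$ such that $(G,\mu)$ has an $\e$-repair whenever
$$\max_v\mu(v)<\sigma\quad\mbox{and}\quad a_m(G,\mu)>1-\delta.$$
\end{lemma}

\begin{proof}
Take $m$ from Proposition \ref{uniform} for $\e/2$. Put $\delta=1/(2m)$, and choose $\sigma$ with $m^2\sigma\leq\delta$ and $k^2\sigma\leq\e/2$.

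For a fixed $G$ on $V$, the hypotheses are open conditions on $\mu$. The conclusion is a closed condition, since there are only finitely many candidates for a repair. So we may assume that all weights are positive and rational.

Let $N\geq m$ be a common denominator of the weights. Replace each $v\in V$ by an interval of $N\mu(v)$ new vertices. This gives an ordered set $V'$ of size $N$ and a monotone surjection $\rho:V'\to V$, which carries the uniform distribution $\mu'$ to $\mu$. Put $G'(e)=G(\rho(e))$. If $\rho$ is injective on a set $S$, then it is an isomorphism from $G'[S]$ to $G[\rho(S)]$. Therefore
$$a_m(G',\mu')\geq a_m(G,\mu)-m^2\sigma\geq 1-1/m,$$
and $(G',\mu')$ has an $\e/2$-repair $H'$ on a set $U'$.

For each $v\in V$ choose $v^*\in\rho^{-1}(v)$ uniformly and independently. Let $U=\{v:v^*\in U'\}$, and let $H$ be the pullback of $H'$ to $U$ under $v\mapsto v^*$. This map is strictly increasing, so $H\in\cP$ by heredity.

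Let $x$ be a $k$-sample from $\mu$. On the event that its entries are distinct, $(x_1^*,\dots,x_k^*)$ is distributed as a $k$-sample from $\mu'$ on the event that its images under $\rho$ are distinct. This event has probability at least $1-k^2\sigma$. Hence, on average over the representatives, (\ref{success}) holds with probability at least $1-\e/2-k^2\sigma\geq1-\e$. Some choice of representatives therefore gives an $\e$-repair.
\end{proof}

\subsection{Absorbing the heavy vertices}

For $h\geq0$, let $\Sigma_h$ be the finite set of isomorphism types of pairs $(F,B)$, where $F$ is a $\Sigma$-structure with at most $h+k$ vertices and $B$ is a marked set of its vertices.

Let $G$ be a $\Sigma$-structure on a disjoint union $B\cup L$ with $|B|\leq h$. The sets $B$ and $L$ may interlace in any way. We define a $\Sigma_h$-structure $G^B$ on $L$ by
$$G^B(e)=\mbox{the type of }\bigl(G[B\cup e],B\bigr),\qquad e\in L^{(\leq k)}.$$
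Let $\cP_h$ be the class of all structures $G^B$ with $G\in\cP$ and $|B|\leq h$. If $\cP$ is hereditary then so is $\cP_h$, because $G^B[U]=(G[B\cup U])^B$.

\begin{lemma}\label{absorb}
Let $G$ be a $\Sigma$-structure on $B\cup L$ with $|B|\leq h$. Let $K\in\cP_h$ be a structure on a nonempty set $U\subseteq L$ such that $K(\{v\})=G^B(\{v\})$ for all $v\in U$. Then there is $H\in\cP$ on $B\cup U$, with the order induced from $G$, such that $H[B]=G[B]$ and
$$H[B\cup e]=G[B\cup e]\quad\mbox{for every } e\in U^{(\leq k)}\mbox{ with }K(e)=G^B(e).$$
\end{lemma}

\begin{proof}
Write $K=H^{B'}$, where $H\in\cP$ is a structure on a disjoint union $B'\cup U$. For every $v\in U$ the pairs
$$\bigl(H[B'\cup\{v\}],B'\bigr)\quad\mbox{and}\quad\bigl(G[B\cup\{v\}],B\bigr)$$
are isomorphic. Since $U$ is nonempty, $H[B']$ is isomorphic to $G[B]$. Moreover, each $v\in U$ is preceded by the same number of marked vertices in the two structures.

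So the increasing bijection $B'\to B$, together with the identity on $U$, is an order preserving bijection $B'\cup U\to B\cup U$. We use it to transport $H$ to $B\cup U$. If $K(e)=G^B(e)$, then $H[B\cup e]$ and $G[B\cup e]$ are isomorphic structures on the same finite ordered set, so they are equal.
\end{proof}

\subsection{Choosing the scale}

We now separate heavy vertices from light ones by discarding a layer of small total weight between them. A separation of this kind is also used in \cite{GS}.

\begin{proof}[Proof of Theorem \ref{removal}]
We may assume that $\e<1$. Put $\eta=\e/(2k)$, $J=\lceil1/\eta\rceil$ and $\tau_0=1$. Given $\tau_j$, let $h_j=\lfloor1/\tau_j\rfloor$, and let $m_j,\delta_j,\sigma_j$ be the constants of Lemma \ref{light} for the property $\cP_{h_j}$ and the error $\eta$. Put
$$\tau_{j+1}=\min(\tau_j/2,\ \eta\sigma_j),$$
and choose $s_j$ with $(1-\delta_j)^{s_j}<\e/2$. Finally choose $q$ so large that for every $0\leq j<J$,
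\begin{equation}\label{chooseq}
h_j(1-\tau_j)^q+\Pr\bigl(\mathrm{Bin}(q,\eta)<s_jm_j\bigr)<\e/2.
\end{equation}
All these numbers depend only on $\cP$ and $\e$.

Suppose that $a_q(G,\mu)\geq\e$. The layers $\{v:\tau_{j+1}\leq\mu(v)<\tau_j\}$, $0\leq j<J$, are disjoint, so one of them has weight at most $\eta$. Fix such a $j$ and put
$$B=\{v:\mu(v)\geq\tau_j\},\qquad L=\{v:\mu(v)<\tau_{j+1}\}.$$
Then $|B|\leq h_j$ and $\mu(B\cup L)\geq1-\eta$.

By (\ref{chooseq}), a $q$-sample misses a vertex of $B$ with probability less than $\e/2$. So some accepted sample contains $B$, and $G[B]\in\cP$. If $\mu(L)\leq\eta$, then a $k$-sample leaves $B$ with probability at most $2k\eta=\e$, and $G[B]$ is an $\e$-repair.

Assume now that $\mu(L)>\eta$. Let $\nu$ be $\mu$ conditioned on $L$, and let $F=(G[B\cup L])^B$. All weights of $\nu$ are less than $\tau_{j+1}/\eta\leq\sigma_j$. We claim that, with respect to $\cP_{h_j}$,
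\begin{equation}\label{claim}
a_{m_j}(F,\nu)>1-\delta_j.
\end{equation}

Regard the $q$-sample $x$ as the beginning of an infinite sequence of independent vertices with law $\mu$. The first $s_jm_j$ terms which fall in $L$ form a sample $y$ from $\nu$. By (\ref{chooseq}), outside an event of probability less than $\e/2$, the sample $x$ contains both $B$ and $y$. In that case $G[x]\in\cP$ implies $F[y]\in\cP_{h_j}$. Using (\ref{submult}), we obtain
$$\e\leq a_q(G,\mu)\leq \e/2+a_{m_j}(F,\nu)^{s_j}.$$
By the choice of $s_j$ this proves (\ref{claim}).

By Lemmas \ref{light} and \ref{faithful}, $(F,\nu)$ has a faithful $\eta$-repair $K\in\cP_{h_j}$ on a set $U\subseteq L$. This set is nonempty because $\eta<1$. Lemma \ref{absorb} gives a structure $H\in\cP$ on $B\cup U$.

Let $x$ be a $k$-sample from $\mu$. Replace its entries outside $L$ by fresh independent vertices with law $\nu$. The result $z$ is a $k$-sample from $\nu$. With probability at least $1-k\eta-\eta\geq1-\e$ we have
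$$x\in(B\cup L)^k,\qquad z\in U^k,\qquad K[z]=F[z].$$
On this event, let $e$ be the set of entries of $z$. Every entry of $x$ lies in $B\cup e$, and $H[B\cup e]=G[B\cup e]$. So $H$ is an $\e$-repair, and Lemma \ref{faithful} makes it faithful.
\end{proof}

\section{The proofs of the testability theorems}

The necessity arguments in this section, and the passage to large inputs, follow the corresponding arguments for graphs in \cite{GS}.

\subsection{Ordered structures}

\begin{proof}[Proof of Theorem \ref{ordered}]
Suppose that $\cP$ is hereditary and extendable. Let $\e\leq1/3$ and take $q$ from Theorem \ref{removal}. The canonical tester accepts every member of $\cP$. If $\dist_\mu(G,\cP)>\e$, then by Lemma \ref{faithful} there is no $\e$-repair. Hence the tester accepts with probability $a_q(G,\mu)<\e\leq1/3$.

Conversely, suppose that $\cP$ is testable. We use the following observation.

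\begin{quote}
Let $G_1\in\cP$, and let $G_2$ be any structure. Suppose that their vertex sets have a common nonempty subset $S$ with $G_1[S]=G_2[S]$. Then some $H\in\cP$ on the vertex set of $G_2$ satisfies $H[S]=G_2[S]$.
\end{quote}

To see this, let $\mu$ be uniform on $S$. The information received by a tester has the same law on $(G_1,\mu)$ and on $(G_2,\mu)$. So for no $\e>0$ can we have $\dist_\mu(G_2,\cP)>\e$. Thus the distance is zero, which is the assertion.

If $G\in\cP$ and $S$ is a nonempty set of its vertices, the observation with $G_1=G$ and $G_2=G[S]$ gives $G[S]\in\cP$. So $\cP$ is hereditary.

If $G\in\cP$ has a nonempty vertex set $V$, and $V'$ is obtained by inserting one element, take $G_1=G$, $S=V$, and let $G_2$ be any extension of $G$ to $V'$. The observation gives an extension in $\cP$. The empty structure can also be extended, since $\cP$ is hereditary and has a nonempty member.
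\end{proof}

\subsection{Hypergraphs and relational structures}

\begin{proof}[Proof of Theorem \ref{unordered}]
The observation in the previous proof does not use the order, so it gives necessity in the first part.

For sufficiency, order the vertices of the input arbitrarily. Color each nonempty set $e$ of at most $k$ vertices by the structure induced on it, transported to $\{1,\dots,|e|\}$ by the increasing bijection. This encodes the input as a $\Sigma$-structure for a fixed finite $\Sigma$, and it preserves $d_\mu$. Let $\cP^<$ consist of the encodings of all members of $\cP$ under all orders.

If $\cP$ is hereditary and extendable, then so is $\cP^<$, since the new vertex may be placed anywhere in the order. The distance of the input from $\cP$ equals the distance of its encoding from $\cP^<$. The canonical tester of $\cP^<$ only checks whether the sample is in $\cP$. So the first part follows from Theorem \ref{ordered}.

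Now let $\cP$ be any hereditary property. If its members have bounded size, we take $M$ above this bound and always reject. Otherwise let $\cP^\infty\subseteq\cP$ consist of the structures which occur as induced substructures of arbitrarily large members of $\cP$. This property is hereditary. It is also extendable: a member of $\cP^\infty$ has only finitely many one-vertex extensions, so one of them occurs in arbitrarily large members of $\cP$.

Take the canonical tester for $\cP^\infty$ and $\e$, with sample size $q$. An input at distance more than $\e$ from $\cP$ is also at distance more than $\e$ from $\cP^\infty$, so it is rejected with probability at least $2/3$.

Up to isomorphism there are finitely many structures outside $\cP^\infty$ with at most $q$ vertices, and each of them occurs only in members of $\cP$ of bounded size. Let $M$ exceed all these bounds. Then every member of $\cP$ with at least $M$ vertices is always accepted.
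\end{proof}

\subsection{Arrays}

\begin{proof}[Proof of Theorem \ref{arrays}]
Necessity again follows from the observation in the proof of Theorem \ref{ordered}, with each $\mu_i$ uniform on the $i$-th index set of a common subarray.

For sufficiency put $k=d$. We encode an array $A$ by a structure $G$ on the ordered disjoint union $V_1<V_2<\dots<V_d$. The color of a set records the part of each of its elements. If the set has exactly one element in each part, the color also records the corresponding entry of $A$. Let $\cP^*$ consist of the encodings of members of $\cP$, together with all encodings in which some part is empty. This property is hereditary. Put $\mu=(\mu_1+\dots+\mu_d)/d$.

Let $\e\leq1/3$ and $\e'=\e\,d!/d^d$, and take $q=q(\cP^*,\e')$ from Theorem \ref{removal}. The tester accepts if the sampled subarray is in $\cP$. It always accepts members.

Suppose that it accepts $A$ with probability at least $1/3$. A $q$-sample from $\mu$ can be coupled so that it is contained in the union of the $d$ samples of the tester. Hence $a_q(G,\mu)\geq1/3\geq\e'$, and there is a faithful $\e'$-repair $H$ on a set $U$.

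A $d$-sample from $\mu$ meets every part with probability $d!/d^d$. Conditioned on this event, it determines a point with law $\mu_1\times\dots\times\mu_d$, and (\ref{success}) fails with probability at most $\e<1$. In particular $U$ meets every part. As $H$ is faithful, it encodes a member of $\cP$ on $\prod_i(U\cap V_i)$. This member agrees with $A$ on a set of measure at least $1-\e$. Inserting the missing indices one at a time, we obtain a member of $\cP$ within distance $\e$ of $A$.
\end{proof}

\section{The proof of the Uniform Repair Lemma}\label{secuniform}

Suppose that Proposition \ref{uniform} fails for $\cP$ and some $0<\e<1$. Then there are structures $G_n$ on $X_n=[N_n]$, with $N_1<N_2<\dots$ and uniform distributions $\mu_n$, which have no $\e$-repair and, by (\ref{submult}), satisfy
\begin{equation}\label{almost}
\lim_{n\to\infty}a_m(G_n,\mu_n)=1\quad\mbox{for every }m.
\end{equation}
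We will construct an $\e$-repair of some $G_n$.

\subsection{The limit object}

A {\bf pattern} is a $\Sigma$-structure on the set $[k]$, equipped with an arbitrary linear order. If $v=(v_1,\dots,v_k)$ is a tuple of distinct vertices of a structure $H$, let $H\pat{v}$ be the pattern obtained by pulling back the order and the colors along $i\mapsto v_i$. For other tuples we put $H\pat{v}=*$.

Let $\bX$ be the ultraproduct of the $X_n$. The orders and the colorings of the $G_n$ define an order on $\bX$ and a coloring $\bG$ of $\bX^{(\leq k)}$. The function $x\mapsto\bG\pat{x}$ on $\bX^k$ is measurable and takes finitely many values.

The {\bf position} of the point represented by $(x_n)$ is $p(x)=\lim_\omega x_n/N_n$. The map $p:\bX\to[0,1]$ is measure preserving, and $p(x)<p(y)$ implies $x<y$.

We apply Theorem \ref{realization} to the level sets of $\bG\pat{\cdot}$ and to the sets $\{x\in\bX^k:p(x_1)<t\}$ with $t$ rational. Put $Q=[0,1]^{[k]^{(\leq k)}}$.

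\begin{lemma}\label{limit}
There are a Borel function $W$ from $Q$ to the set of patterns and a measure preserving Borel map $\pi:[0,1]\to[0,1]$ such that, almost everywhere,
$$\bG\pat{x}=W(u^k(x))\quad\mbox{and}\quad p=\pi\circ u_1.$$
\end{lemma}

\begin{proof}
Tuples with repetitions form a null set, so $W$ exists by the second part of Theorem \ref{realization}. For the same reason there is a Borel function $\widetilde\pi$ on $Q$ with $p(x_1)=\widetilde\pi(u^k(x))$ almost everywhere.

Take a random point of $\bX^{2k-1}$, and form from it two $k$-tuples which share only their first entry. Let $\xi,\xi'\in Q$ be their images under $u^k$. By the first part of Theorem \ref{realization}, $\xi$ and $\xi'$ are independent and identically distributed given their common coordinate $\xi_{\{1\}}$. Since $\widetilde\pi(\xi)=\widetilde\pi(\xi')$ almost surely, $\widetilde\pi$ agrees almost everywhere with a Borel function $\pi$ of that coordinate. It preserves the measure because $p$ and $u_1$ do.
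\end{proof}

Let $U$ be a finite set and $\xi\in[0,1]^{U^{(\leq k)}}$. We write $\xi_v$ for $\xi_{\{v\}}$. For a tuple $v\in U^k$ with distinct entries we define $\xi^v\in Q$ by $\xi^v_A=\xi_{\{v_i:i\in A\}}$.

\begin{lemma}\label{sampling}
Let $|U|\geq k$. For almost every $\xi\in[0,1]^{U^{(\leq k)}}$ the numbers $\pi(\xi_v)$, $v\in U$, are distinct, and the following holds. If $U$ is ordered according to these numbers, then there is $H\in\cP$ on $U$ with $H\pat{v}=W(\xi^v)$ for every $v\in U^k$ with distinct entries.
\end{lemma}

\begin{proof}
We may take $U=[m]$. The set of $\xi$ with the stated property is Borel. By (\ref{almost}), almost every $x\in\bX^m$ satisfies $\bG[x]\in\cP$. Almost every $x$ also has distinct positions and satisfies the identities of Lemma \ref{limit} on all its entries and all its $k$-subtuples. For such an $x$, the point $u^m(x)$ has the stated property, with $H$ the pullback of $\bG[x]$; here we use the symmetry of the functions $u_r$. As $u^m$ is measure preserving, the lemma follows.
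\end{proof}

\subsection{Finite partitions}

Put $\eta=\e/(4^k+3)$. Divide $[0,1]$ into $l$ equal intervals $L_1,\dots,L_l$. We take $l$ so large that some pattern-valued function $W'$, constant on each product of such intervals in $Q$, satisfies
$$\lambda(W\neq W')\leq\eta.$$

Disintegrate Lebesgue measure over $\pi$ as $\lambda=\int_0^1\lambda_t\,dt$, where $\lambda_t$ is a probability measure concentrated on $\pi^{-1}(t)$ for almost every $t$. Put $f_j(t)=\lambda_t(L_j)$.

Next divide $[0,1]$ into $s$ equal intervals $I_1<\dots<I_s$, and put
$$b_{ij}=s\int_{I_i}f_j(t)\,dt,\qquad \Delta=\sum_{i,j}\int_{I_i}|f_j(t)-b_{ij}|\,dt.$$
Thus $\lambda(\pi^{-1}(I_i)\cap L_j)=b_{ij}/s$. The averages of an integrable function over $s$ equal intervals converge to it in $L^1$ as $s\to\infty$. So we can fix $s$ with
\begin{equation}\label{chooses}
k^2/s+4k\Delta\leq\eta.
\end{equation}

We now transfer these partitions to the finite sets. The {\bf block} of $v\in X_n$ is $i(v)=\lceil sv/N_n\rceil$. For each $r\leq k$, the function on $\bX^r$ which records the interval $L_j$ containing $u_r$ agrees almost everywhere with an ultraproduct of functions $X_n^r\to[l]$. Evaluating these on increasing tuples, we obtain {\bf labels}
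$$c=c_n:X_n^{(\leq k)}\to[l].$$
Since $u_r$ is symmetric, the ultraproduct of the labels records the interval containing $u_r$ for almost every tuple, whether it is increasing or not.

For a tuple $v\in X_n^k$ with distinct entries we define its {\bf cell}
$$C(v)=\bigl\{\xi\in Q:\ \pi(\xi_a)\in I_{i(v_a)}\mbox{ for all }a\in[k],\ \ \xi_A\in L_{c(\{v_a:a\in A\})}\mbox{ for all }A\bigr\}.$$
We index cells by their blocks and labels. The possible cells form a finite partition of $Q$ up to null sets. Let $w(v)$ be the value of $W'$ on the product of intervals given by the labels of $v$. For a uniformly random $v\in X_n^k$, Theorem \ref{realization} and Lemma \ref{limit} give
\begin{equation}\label{cells}
\lim_\omega\Pr\bigl(C(v)=C\bigr)=\lambda(C)\quad\mbox{for every cell }C,
\end{equation}
\begin{equation}\label{close}
\lim_\omega\Pr\bigl(G_n\pat{v}\neq w(v)\bigr)\leq\eta.
\end{equation}
Tuples with repetitions have limiting probability zero and play no role here.

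\subsection{Order preserving sampling}

Fix $n$. We construct a random subset $U\subseteq X_n$ and a random point $\xi\in[0,1]^{U^{(\leq k)}}$ in three steps.

\begin{enumerate}
\item {\bf Positions.} Treat the blocks independently. For block $i$, choose $y_i$ uniformly in the left half of $I_i$. Independently, choose one uniform number in $(0,1/(2s))$ for each vertex of the block. Sort these numbers and assign them to the vertices in increasing order. Let $t_v$ be $y_i$ plus the number assigned to $v$.

\item {\bf Vertices.} Let $v$ have block $i$ and label $j=c(\{v\})$. Put $v$ into $U$ if $b_{ij}>0$ and $f_j(t_v)\geq b_{ij}/2$. In this case choose $\xi_v$ from $\lambda_{t_v}$ conditioned on $L_j$. Given the positions, these choices are independent.

\item {\bf Larger sets.} For every $e\in U^{(\leq k)}$ with $|e|\geq2$, choose $\xi_e$ uniformly in $L_{c(e)}$, independently of all other choices.
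\end{enumerate}

The numbers $t_v$ are almost surely strictly increasing in $v$, and their joint law is absolutely continuous. Because of the common shift $y_i$, each single $t_v$ has density at most $2s$ on its interval, however large the block is.

\begin{lemma}\label{member}
Almost surely, if $|U|\geq k$ then there is $H\in\cP$ on $U$, with the order induced from $X_n$, such that $H\pat{v}=W(\xi^v)$ for all $v\in U^k$ with distinct entries.
\end{lemma}

\begin{proof}
Fix one of the finitely many possible values $U_0$ of $U$, and work on the event $U=U_0$. Given the positions, the law of $(\xi_v)_{v\in U_0}$ is absolutely continuous with respect to $\prod_{v\in U_0}\lambda_{t_v}$. The positions have a joint density, and
$$\int\prod_{v\in U_0}\lambda_{t_v}\ \prod_{v\in U_0}dt_v$$
is Lebesgue measure on $[0,1]^{U_0}$. Hence the law of $\xi$ on this event is absolutely continuous, and Lemma \ref{sampling} applies. Almost surely $\pi(\xi_v)=t_v$ for all $v\in U_0$, so the order in that lemma is the order of $X_n$.
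\end{proof}

\begin{lemma}\label{domination}
Let $v\in X_n$ have block $i$ and label $j$, with $b_{ij}>0$. Then
$$\Pr(v\notin U)\leq\frac{4s}{b_{ij}}\int_{I_i}|f_j(t)-b_{ij}|\,dt,$$
and for every Borel set $Z\subseteq[0,1]$,
$$\Pr(v\in U,\ \xi_v\in Z)\leq4\,\lambda\bigl(Z\bigm|\pi^{-1}(I_i)\cap L_j\bigr).$$
\end{lemma}

\begin{proof}
If $v\notin U$ then $|f_j(t_v)-b_{ij}|>b_{ij}/2$. Since $t_v$ has density at most $2s$, the first bound is Markov's inequality. The second probability is at most
$$2s\int_{I_i}\frac{\lambda_t(Z\cap L_j)}{b_{ij}/2}\,dt
=4\,\frac{\lambda(Z\cap\pi^{-1}(I_i)\cap L_j)}{b_{ij}/s}.$$
The denominator on the right equals $\lambda(\pi^{-1}(I_i)\cap L_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Choose $v\in X_n^k$ uniformly and independently of the construction. Call $v$ {\bf bad} if one of the following four events occurs. We bound the ultralimit of the probability of each.

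\begin{enumerate}
\item Two entries of $v$ lie in the same block. The limit is at most $k^2/s$.

\item Some entry lies outside $U$. The proportion of vertices with block $i$ and label $j$ has ultralimit $b_{ij}/s$. So the pairs with $b_{ij}=0$ contribute nothing, and by Lemma \ref{domination} the limit is at most $4k\Delta$.

\item The entries lie in $U$ and in distinct blocks, but $W(\xi^v)\neq w(v)$. For a fixed such $v$, the choices at its $k$ vertices are independent. Also $\xi^v\in C(v)$ almost surely, so $W'(\xi^v)=w(v)$. By Lemma \ref{domination}, the probability of the event given $v$ is at most
$$4^k\,\lambda\bigl(W\neq W'\bigm|C(v)\bigr).$$
If $\lambda(C(v))=0$, then some $b_{ij}$ belonging to an entry of $v$ vanishes, and the event is impossible. By (\ref{cells}), the limit is at most $4^k\eta$.

\item The entries are distinct, but $G_n\pat{v}\neq w(v)$. By (\ref{close}), the limit is at most $\eta$.
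\end{enumerate}

By (\ref{chooses}) the four bounds add up to at most $(4^k+2)\eta<\e$. Hence for some $n$ the expected proportion of bad tuples is less than $\e$. Fix an outcome of the construction for which this proportion is less than $\e$ and the conclusion of Lemma \ref{member} holds. Some tuple is not bad, so $|U|\geq k$, and we obtain $H\in\cP$ on $U$.

Every tuple $v$ which is not bad lies in $U^k$ and satisfies
$$H\pat{v}=W(\xi^v)=w(v)=G_n\pat{v}.$$
So $H$ is an $\e$-repair of $G_n$, which is a contradiction.
\end{proof}

\end{document}
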